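\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand\al{\alpha}\newcommand\be{\beta}\newcommand\de{\delta}
\newcommand\ga{\gamma}\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}\newcommand\La{\Lambda}
\newcommand\om{\omega}\newcommand\Om{\Omega}
\newcommand\mbb{\mathbb}\newcommand\mbf{\mathbf}\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}\newcommand\mr{\mathrm}\newcommand\ms{\mathscr}
\newcommand\msf{\mathsf}\newcommand\e{\mathrm e}\newcommand\TV{\mathrm{TV}}

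\begin{document}

\title[Tolerance for Discrete Random Schr\"odinger Operators]
{Tolerance and a Rigidity Transition for the Spectrum of Discrete Random Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-H_X+V+\xi$ act on a graph of polynomial growth, with $H_X$ the generator of a symmetric
random walk, $V$ a confining potential, and $\xi$ a Gaussian white noise. We assume that far from the
root the jump rates are smaller than $1+|\nabla V|$ by a polylogarithmic factor. This holds for
$-\Delta+\|v\|_1^\de+\xi$ on $\mbb Z^d$ for every $d\geq1$ and $\de>1$.
We prove that the spectrum is tolerant in the sense of Ghosh and Peres: given the eigenvalues outside
a bounded set $B$ and the number $M$ of those inside, the inside eigenvalues have a law equivalent to
Lebesgue measure on $B^M$. For these operators, this solves a problem of Gaudreau Lamarre, Ghosal, and Liao.
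If the values of $V$ are dense enough, then $M$ is not determined either, and the conditional law is
equivalent to a Poisson process. This yields sharp thresholds for number rigidity on $\mbb Z^d$,
$d\geq2$, together with the growth exponent of the conditional number variance.
\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite connected graph $\ms G=(\ms V,\ms E)$ with graph distance $\msf d$ and root $0$,
and write $|v|:=\msf d(0,v)$. The subject of this paper is the random Schr\"odinger operator
\begin{align}
\label{eq:H}
Hf(v)=\sum_{u\in\ms V}A(u,v)\big(f(v)-f(u)\big)+\big(V(v)+\xi(v)\big)f(v),\qquad v\in\ms V,
\end{align}
in which
\begin{enumerate}
\item the $A(u,v)$ are the jump rates of a symmetric Markov process $X$ on $\ms G$, so that the
first term is $-H_Xf(v)$, with $H_X$ the generator of $X$;
\item $V$ is deterministic and tends to infinity, which makes the spectrum discrete; and
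\item the $\xi(v)$ are independent standard Gaussians.
\end{enumerate}
We ask what the eigenvalues outside a bounded set $B$ reveal about the eigenvalues inside.

For the Ginibre ensemble, Ghosh and Peres \cite{GP17} answered the analogous question in two parts.
The outside points determine the number $M$ of inside points ({\it number rigidity}). They determine
nothing more, in that the conditional law of the inside points is equivalent to Lebesgue measure
on $B^M$ ({\it tolerance}). Gaudreau Lamarre, Ghosal, and Liao \cite{GGL22} began this program for
discrete random Schr\"odinger operators. For \eqref{eq:H} on a $d$-dimensional graph, they proved number
rigidity when $V(v)\gg|v|^{d/2}$. They asked whether rigidity persists for slower growth
\cite[Problem 1.4]{GGL22}, and what the support of the conditional law in $B^M$ is \cite[Problem 1.6]{GGL22}.

We answer the second question for a class of operators that contains the model of
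\cite[Problem 1.4]{GGL22} in every dimension $d\geq2$, throughout the range where it was proved to be
rigid. In the same class we exhibit a non-rigid phase, identify the conditional law there up to
equivalence, and locate the transition for power potentials.

\subsection{Organization}
The rest of the introduction describes the results, earlier work, and what remains open.
Section \ref{sec:outline} explains the ideas of the proof, and Section \ref{sec:main} contains the
precise statements. Our two technical tools are developed in Sections \ref{sec:commutator} and
\ref{sec:trade}. The main theorems are proved in Sections \ref{sec:tolerance}--\ref{sec:phase}.

\subsection{Outline of Main Results}

\begin{theorem}[Informal Statement]
Suppose that balls of radius $r$ in $\ms G$ have $O(r^d)$ vertices, that $V$ grows polynomially, and
that far from the root
\begin{align}
\label{eq:weak}
A(u,v)\leq\frac{1+|V(u)-V(v)|}{(\log|v|)^{400d}}.
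\end{align}
\begin{enumerate}
\item Given the eigenvalues outside $B$ and the number $M$ of eigenvalues in $B$, the eigenvalues
in $B$ have a law equivalent to Lebesgue measure on $B^M$.
\item Suppose also that, for some $h,\theta>0$ and all large $\la$, at least $\la^{1+\theta}$ vertices
have $V(v)\in[\la,\la+h)$. Then, given the eigenvalues outside $B$, those in $B$ have a law
equivalent to a Poisson process. In particular, the spectrum is not number rigid.
\end{enumerate}
\end{theorem}

The formal statements are Theorems \ref{thm:tolerance} and \ref{thm:poisson}.
Condition \eqref{eq:weak} is asymptotic and involves no small coupling constant. We have not tried to
optimize the exponent $400d$. On $\mbb Z^d$ with nearest-neighbor edges and $d\geq2$,
we obtain the following (see Theorem \ref{thm:phase}).
\begin{enumerate}
\item For the simple random walk and $V(v)=|v|^\de$ with $\de>1$, the spectrum is number rigid and
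tolerant. The support asked for in \cite[Problem 1.6]{GGL22} is thus all of $B^M$ when $B$ is an interval.
\item For the simple random walk and $V$ the power $\de>1$ of an explicit weighted $\ell^1$ norm,
the spectrum is number rigid if and only if $\de\geq d/2$. So in each dimension $d\geq3$, the exponent
$d/2$ in the growth condition of \cite{GGL22} cannot be lowered by any method.
\item For $V(v)=|v|^\de$ with any $\de>0$ and a walk slowed down by a polylogarithmic factor,
the spectrum is number rigid if and only if $\de>1$ or $\de\geq d/2$.
\end{enumerate}
In the non-rigid cases, the number of eigenvalues below $\la$ has mean conditional variance
$\la^{d/\de-2+o(1)}$ given all eigenvalues above $\la$.

\subsection{Proof Strategy and Previous Results}

Conditional laws are understood for several point processes that have explicit finite-volume
densities or a determinantal structure; see, e.g., \cite{Bu18,DHLM21,GP17}.
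No usable formula is available for the joint density of the eigenvalues of \eqref{eq:H}. In finite volume,
it involves the Jacobian of the map from the potential to the spectrum, whose degeneracies
were discussed by Aizenman and Warzel \cite{AW09}. The papers \cite{GGL20,GGL22} on spatial conditioning of
Schr\"odinger spectra give sufficient conditions for rigidity through the variance of linear
statistics, and Djellouli \cite{Dj26} gives others through a pathwise comparison with the unperturbed
spectrum. Such arguments need the eigenvalues only approximately. Tolerance requires moving
a few eigenvalues while infinitely many others remain {\it exactly} in place.

The closest work after \cite{GGL22} is that of Djellouli and Gaudreau Lamarre \cite{DG25} on the
independent points $\{|v|^\de+\xi(v)\}_{v\in\mbb Z^d}$, which is the case $A=0$. There, deletions are shown to be
undetectable for $\de<1/2$ and detectable for $\de>\min\{1,d/2\}$. For $d\geq2$ this leaves a gap, so our
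threshold appears to be new even for that model. We refer to \cite{HS13,PS14} for insertion and deletion
tolerance in general and for perturbed lattices.

Our approach is to change the operator and to compensate by changing the noise. We show that erasing
finitely many edges does not affect the measure class of the spectrum
(Theorem \ref{thm:decoupling}). We also show that an infinite sparse set of vertices can be detached at a
small cost in total variation. Detached vertices carry eigenvalues that can be moved freely.

Several ingredients are borrowed. Correcting the potential iteratively so as to obtain a prescribed
spectrum goes back to Craig \cite{Cr83} and P\"oschel \cite{Po83}. They impose non-resonance conditions
at all sites, whereas we must allow resonances and keep track of the law of the noise. The use of
Cartan's estimate in place of Wegner's is from \cite{Bo09,BGS02}, and the patching of Green's
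functions follows \cite{FS83}. The last step of the non-rigidity proof spreads a shift over many
independent variables, in the spirit of Kakutani's theorem and of \cite{PS14}.

\subsection{Future Directions}

We do not settle \cite[Problem 1.4]{GGL22} for constant jump rates when $\de\leq1$ and $\de<d/2$.
In that range, \eqref{eq:weak} fails by a polylogarithmic factor. Theorem \ref{thm:phase} suggests the answer.

\begin{problem}
Let $d\geq2$, $\de\leq1$, and $\de<d/2$. Does the conclusion of Theorem \ref{thm:poisson} hold for
$-\Delta+|v|^\de+\xi$ on $\mbb Z^d$, at least if $\Delta$ is multiplied by a small constant?
\end{problem}

The first obstacle is Lemma \ref{lem:box}, whose proof needs a box to contain far fewer resonances than
its side length.

\section{Proof Outline}
\label{sec:outline}

This section is informal and is not used later. Write $H=\om-A$ with $\om$ diagonal, and perturb $H$
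by a small symmetric matrix $W$. Suppose that
\begin{align}
\label{eq:homological}
W=u+[H,\Psi]
\end{align}
with $u$ diagonal and $\Psi$ antisymmetric. Then $\e^\Psi(H+W)\e^{-\Psi}\approx H+u$. To first order,
$W$ therefore has the same effect on the spectrum as a shift of $\xi$ by $u$, and a small, rapidly decaying
shift barely changes the law of $\xi$.

The first step is to solve \eqref{eq:homological}. The off-diagonal part of $[H,\Psi]$ is $\mc L\Psi$,
where $\mc L$ is a Schr\"odinger operator on pairs $x\neq y$ with potential $\om(x)-\om(y)$.
We need its Green's function at energy zero. Wegner's argument does not apply, because $\mc L$ is not
monotone in $\xi$. Far from the root, \eqref{eq:weak} makes resonances rare enough for Cartan's estimate.
Near the root nothing is small. There we restore the vertices one at a time, using that each one
enters $\mc L$ through a symmetric matrix plus a correction with rapidly decaying entries.

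The second step is to iterate \eqref{eq:homological}, which shows that tiny perturbations of $H$ are
almost invisible in the law of the spectrum. In regions without resonances, we can also erase or restore
edges up to such a tiny error.

For tolerance, we erase the boundary edges of a large finite set $\La$. The block inside $\La$ has
eigenvalues with a joint density, so they can be compared with independent points.
To see that all positions of these points are possible, we exchange each of them with a very large
eigenvalue that lives far away. Both vertices involved then have potentials far from those of their
neighbors, and can be reattached.

For non-rigidity, we detach $m_k$ vertices whose eigenvalues choose by a fair coin between two
intervals $I_k$ and $I_{k+1}$. Suppose that one more point chooses $I_k$, for every $k\geq k_0$.
Then $I_{k_0}$ gains a point and all later counts are unchanged. The cost in squared Hellinger distance is
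of order $\sum_{k\geq k_0}1/m_k$. If $V$ grows like $|v|^\de$ and its values have bounded gaps, we can take
$m_k\approx k^{d/\de-1}$, and the series converges when $\de<d/2$.

\section{Main Results}
\label{sec:main}

\subsection{Basic Definitions and Notations}

\begin{notation}
We write $\msf B(v,r)$ for closed balls in $\ms G$, $\|\cdot\|$ for the operator norm, and $\mbf 1_v$ for the
indicator of a vertex. Functions on $\ms V$ are identified with diagonal matrices.
If $T$ is self-adjoint, bounded below, and has discrete spectrum, then $\mc X_T$ is the counting measure of its
eigenvalues, with multiplicity. $\TV(\cdot,\cdot)$ is the total variation distance between the laws of two
random elements. Two measures are {\it equivalent} if they have the same null sets.
\end{notation}

\begin{definition}[Rigidity]
$\mc X_H$ is number rigid if, for every bounded Borel set $B\subset\mbb R$, $\mc X_H(B)$ is almost
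surely equal to a measurable function of the restriction $\mc X_H|_{B^c}$. To quantify a failure of
rigidity, we set
\[N(\la):=\mc X_H\big((-\infty,\la]\big),\qquad\mc X_H^{>\la}:=\mc X_H|_{(\la,\infty)},\qquad
\mf v(\la):=\mbf E\Big[\mbf{Var}\big[N(\la)\,\big|\,\mc X_H^{>\la}\big]\Big].\]
\end{definition}

\subsection{The Operator}

The following two assumptions are in force in the rest of the paper.

\begin{assumption}[Graph Geometry and Jump Rates]
\label{as:graph}
There are $d\geq1$ and $\mf c,\mf q>0$ such that $|\msf B(v,r)|\leq\mf c\,r^d$ for all $v\in\ms V$ and $r\geq1$,
and such that $0\leq A(u,v)=A(v,u)\leq\mf q$. Moreover, $A(u,v)=0$ unless $\msf d(u,v)=1$.
\end{assumption}

\begin{assumption}[Potential and Noise]
\label{as:potential}
The $\xi(v)$ are i.i.d. standard Gaussians, and $V$ is real-valued. There is $\al\in(0,1)$ such that, for
all but finitely many $v$, we have $|v|^\al\leq V(v)\leq|v|^{1/\al}$ and \eqref{eq:weak} holds for every $u$.
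\end{assumption}

We write $H=\om-A$, where $\om(v):=V(v)+\sum_uA(u,v)+\xi(v)$. The operator $A$ is bounded and
$\om(v)\to\infty$ almost surely. Hence $H$ is self-adjoint on the domain of $\om$ in $\ell^2(\ms V)$, is
bounded below, and has discrete spectrum.

For $F\subset\ms V$, let $A_F$ be $A$ with the rows and columns in $F$ set to zero, and let $H_F:=\om-A_F$.
The spectrum of $H_F$ consists of the independent Gaussians $\om(v)$, $v\in F$, and of the spectrum
of the block of $H$ on $\ms V\setminus F$. If $F$ is finite, then $H_F$ again satisfies our assumptions.

\subsection{Main Results: Tolerance and Failure of Rigidity}

\begin{theorem}
\label{thm:decoupling}
For every finite $F\subset\ms V$, the laws of $\mc X_H$ and $\mc X_{H_F}$ are equivalent.
\end{theorem}

\begin{theorem}
\label{thm:tolerance}
Let $B\subset\mbb R$ be a Borel set of positive measure that is bounded above. Condition on
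$\mc X_H|_{B^c}$ and on $M=\mc X_H(B)$. Almost surely, the conditional law of the eigenvalues in $B$,
listed in uniformly random order, is equivalent to Lebesgue measure on $B^M$.
\end{theorem}

\begin{theorem}
\label{thm:poisson}
Suppose that there are $h,\theta>0$ such that
\begin{align}
\label{eq:dense}
\big|\{v\in\ms V:kh\leq V(v)<(k+1)h\}\big|\geq k^{1+\theta}\qquad\text{for all large }k\in\mbb N.
\end{align}
\begin{enumerate}
\item For every bounded Borel set $B$ of positive measure, the conditional law of $\mc X_H|_B$ given
$\mc X_H|_{B^c}$ is almost surely equivalent to that of a unit intensity Poisson process on $B$.
\item $\mf v(\la)\geq\la^{\theta-o(1)}$ as $\la\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Questions of Optimality}

The next result shows that one cannot take $\theta=0$ in \eqref{eq:dense}, and that the exponent in
Theorem \ref{thm:poisson} (2) is sharp.

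\begin{theorem}
\label{thm:phase}
Let $\ms G=\mbb Z^d$, $d\geq2$, with nearest-neighbor edges, and let $A$ be as in Assumption \ref{as:graph}.
\begin{enumerate}
\item Let $V(v)=|v|^\de$ with $\de>0$. If $\de\leq1$, suppose that $A(u,v)\leq(\log|v|)^{-400d}$ for large
$|v|$. Then $\mc X_H$ is number rigid if and only if $\de>1$ or $\de\geq d/2$.
\item Let $V(v)=\big(\sum_{i=1}^d2^{(i-1)/d}|v_i|\big)^\de$ with $\de>1$. Then $\mc X_H$ is number rigid if and
only if $\de\geq d/2$.
\end{enumerate}
Theorem \ref{thm:tolerance} applies to all of these operators. In the non-rigid cases, the conclusion
of Theorem \ref{thm:poisson} (1) holds and $\mf v(\la)=\la^{d/\de-2+o(1)}$.
\end{theorem}

\begin{remark}
For $1<\de<d/2$, the two potentials are comparable up to constants, but only the first has a rigid
spectrum. Thus rigidity is not determined by the growth rate of $V$, even for the simple random walk.
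\end{remark}

\section{The Commutator Operator}
\label{sec:commutator}

\begin{notation}
From now on, $C,c>0$ are constants that may change between occurrences and do not depend on the scale
$n\in\mbb N$, which is always taken large enough. We put
\[\La_n:=\msf B(0,2^n),\qquad r=r_n:=n^{20},\qquad\ga=\ga_n:=n^{-50d}.\]
We let $\mc T_n$ be the event that $|\xi|\leq2n$ on $\La_{n+1}$, so that $\mbf P[\mc T_n^c]\leq\e^{-n^2}$.
\end{notation}

Let $\ms P:=\{(x,y)\in\ms V^2:x\neq y\}$. For $p=(x,y)$ and $p'=(x',y')$ in $\ms P$, define
\[|p|:=\max\{|x|,|y|\},\qquad n(p):=\lceil\log_2|p|\rceil,\qquad
\msf d(p,p'):=\max\{\msf d(x,x'),\msf d(y,y')\}.\]
We regard a function $\Psi$ on $\ms P$ as a matrix with zero diagonal, and let $\mc L\Psi$ be the
off-diagonal part of $[H,\Psi]$. Then $\mc L$ is a symmetric matrix indexed by $\ms P$. Its diagonal is
$D(p):=\om(x)-\om(y)$, and its other nonzero entries are
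\[\mc L\big((x,y),(x',y)\big)=-A(x,x'),\qquad\mc L\big((x,y),(x,y')\big)=A(y,y').\]
Moreover, $\mc L$ anticommutes with transposition: $\mc L(\Psi^\top)=-(\mc L\Psi)^\top$.
For finite $\ms D\subset\ms P$, let $\mc L_{\ms D}$ be the block of $\mc L$ on $\ms D$, and let
$G_{\ms D}:=\mc L_{\ms D}^{-1}$. Any bound on $G_{\ms D}$ includes the claim that it exists.
We write $G_m$ when $\ms D=\ms P\cap\La_m^2$. The goal of this section is the following.

\begin{proposition}
\label{prop:green}
Almost surely, for all large $m$, the event $\mc T_m$ occurs, $\|G_m\|\leq\e^{m^9}$, and
\begin{align}
\label{eq:boundary}
|G_m(p,p')|\leq\e^{-m^{12}}\qquad\text{whenever }|p|=2^m\text{ and }|p'|\leq2^{m-1}+1.
\end{align}
\end{proposition}

\subsection{Step 1. Resonances}

If $|x|\geq2^{\al^2n/2}$ and $|\xi(x)|,|\xi(x')|\leq2n$, then \eqref{eq:weak} gives
$A(x,x')\leq Cn^{1-400d}(1+|\om(x)-\om(x')|)$, and hence
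\begin{align}
\label{eq:W}
A(x,x')\leq\ga^6\big(1+|\om(x)-\om(x')|\big).
\end{align}
Let $w(p):=(1+|D(p)|)^{1/2}$. Suppose that $p'$ is obtained from $p$ by moving one coordinate from $x$ to $x'$.
Then $1+|\om(x)-\om(x')|\leq w(p)^2w(p')^2$. Since $A(x,x')\leq\sqrt{\mf qA(x,x')}$, \eqref{eq:W} implies that
\begin{align}
\label{eq:hop}
|\mc L(p,p')|\leq C\ga^3w(p)w(p').
\end{align}
Up to the value of $C$, this bound is stable under bounded complex perturbations of $\om$.

\begin{lemma}
\label{lem:neumann}
Let $\om$ be complex. Suppose that $|D|\geq\ga/2$ on $\ms D$ and that \eqref{eq:hop} holds for all distinct
$p,p'\in\ms D$. Then $\|wG_{\ms D}w\|\leq C/\ga$ and
$w(p)|G_{\ms D}(p,p')|w(p')\leq C\ga^{\msf d(p,p')-1}$.
\end{lemma}
\begin{proof}
The diagonal entries of $w^{-1}\mc L_{\ms D}w^{-1}$ have modulus at least $\ga/4$. Its off-diagonal part has
range one and absolute row and column sums at most $C\ga^3$. Expand the inverse in a Neumann series.
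\end{proof}

Call $x\in Q$ {\it resonant in} $Q\subset\ms V$ if $|\om(x)-\om(y)|\leq\ga$ for some $y\in Q\setminus\{x\}$.

\begin{lemma}
\label{lem:count}
If $|Q|\leq n^{24d}$, then the probability that $Q$ has at least $n^2$ resonant vertices is at most $\e^{-n^2}$.
\end{lemma}
\begin{proof}
On this event, the graph of pairs with $|\om(x)-\om(y)|\leq\ga$ contains a forest with
$k=\lceil n^2/2\rceil$ edges. By integrating out one leaf at a time, we see that a given forest appears with
probability at most $\ga^k$. The union bound is $(|Q|^2\ga)^k\leq n^{-2dk}$.
\end{proof}

\subsection{Step 2. Boxes Far from the Root}

Let $p\in\ms P$ and $n=n(p)$. A {\it box at} $p$ is a set $\ms D$ with
$p\in\ms D\subset\{p'\in\ms P:\msf d(p,p')\leq r\}$. It is {\it good} if
\[\|G_{\ms D}\|\leq\e^{n^8}\qquad\text{and}\qquad
|G_{\ms D}(p,p')|\leq\e^{-n^{15}}\text{ whenever }\msf d(p,p')=r.\]

\begin{lemma}
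\label{lem:box}
If $n=n(p)$ is large, then each box at $p$ is good with probability at least $1-3\e^{-n^2}$.
\end{lemma}

We use Cartan's estimate in the following form \cite[Lecture 11]{Le96}. Let $f$ be holomorphic with
$|f|\leq1$ on $\{|t-t_0|\leq R\}$, and let $|f(t_0)|\geq\e^{-a}$ with $a\geq1$. Then, for $b>0$, the set
$\{|t-t_0|\leq R/6:|f(t)|<\e^{-b}\}$ is covered by discs whose radii sum to at most $CR\e^{-cb/a}$.

\begin{proof}
Let $Q$ be the set of all coordinates of points of $\ms D$, so that $|Q|\leq n^{21d}$. Let $\mc E$ be the
event that $\mc T_n$ occurs and $Q$ has fewer than $n^2$ resonant vertices. Then $\mbf P[\mc E^c]\leq2\e^{-n^2}$.

On $\mc E$, the bound \eqref{eq:hop} holds throughout $\ms D$. Indeed, if the moving coordinate $x$ has
$|x|\geq2^{\al^2n/2}$, then \eqref{eq:W} applies. If not, the other coordinate $y$ has $|y|\geq2^{n-2}$. Then
$V(y)\geq2^{\al(n-2)}$ and $V(x)\leq C+2^{\al n/2}$, so that $w\geq\ga^{-3}$ at this pair.
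Also, the set $\ms S:=\{p'\in\ms D:|D(p')|\leq\ga\}$ has at most $n^4$ elements.

Fix a bijection $\vartheta:Q\to\{1,\ldots,|Q|\}$, extended by zero, and a configuration in $\mc E$.
Replace $\om$ by $\om+t\vartheta$ with $t\in\mbb C$ and $|t|\leq\ga^2$, keeping $\ms S$ fixed.
Lemma \ref{lem:neumann} applies on $\ms D\setminus\ms S$, and $w\leq2$ on $\ms S$. Hence the Schur complement
$Z(t)$ of $\mc L_{\ms D}$ on $\ms S$ is holomorphic, and is within $C\ga^3$ in norm of the diagonal matrix
with entries
\[\om(x)-\om(y)+t\big(\vartheta(x)-\vartheta(y)\big),\qquad(x,y)\in\ms S.\]
Thus $\|Z(t)\|\leq1$, and at $t_0=\mr i\ga^2/10$ all singular values of $Z$ are at least $\ga^2/20$.
It follows that $f:=\det Z$ satisfies $|f|\leq1$ and $|f(t_0)|\geq\e^{-n^{9/2}}$.
Apply Cartan's estimate with $R=9\ga^2/10$. It gives $|f(t)|\geq\e^{-n^7}$ for all real $|t|\leq\ga^2/10$
outside a set of measure $C\ga^2\e^{-cn^{5/2}}$. For these $t$ we have
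$\|Z(t)^{-1}\|\leq1/|f(t)|\leq\e^{n^7}$, and therefore $\|G_{\ms D}\|\leq\e^{n^8}$.

Now write $\xi=\xi^\perp+s\vartheta$ with $\xi^\perp\perp\vartheta$, and condition on $\xi^\perp$.
The density of $s$ is at most $\|\vartheta\|_2$. The set of $s$ for which $\mc E$ occurs has diameter at
most $4n$, so it is covered by $Cn/\ga^2$ intervals of radius $\ga^2/10$ centered at its own points. Hence
\[\mbf P\big[\mc E\cap\{\|G_{\ms D}\|>\e^{n^8}\}\big]\leq Cn\|\vartheta\|_2\,\e^{-cn^{5/2}}\leq\e^{-n^2}.\]

Finally, suppose that $\mc E$ occurs and $\|G_{\ms D}\|\leq\e^{n^8}$. Let $\ell:=\lfloor n^{16}/5\rfloor$.
Since $|\ms S|\leq n^4$, there is an integer $a\in(\ell,r-\ell)$ such that the annulus
$\{|\msf d(p,\cdot)-a|\leq\ell\}$ misses $\ms S$. If $\msf d(p,p')=r$, then $\phi:=G_{\ms D}(\cdot,p')$ solves
$\mc L_{\ms D}\phi=0$ on this annulus. Lemma \ref{lem:neumann}, applied to the annulus, gives
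$|\phi|\leq n^C\ga^{\ell}\e^{n^8}$ on the two spheres $\msf d(p,\cdot)\in\{a-1,a\}$.
The vector $\mc L_{\ms D}(\phi\mbf 1_{\{\msf d(p,\cdot)<a\}})$ is supported on these spheres and obeys the
same bound. So $|\phi(p)|\leq n^C\ga^\ell\e^{2n^8}\leq\e^{-n^{15}}$.
\end{proof}

\subsection{Step 3. From One Scale to All Larger Scales}

For finite $F\subset\ms V$, let $\ms D_m^F:=\ms P\cap(\La_m\setminus F)^2$, and let $G_m^F$ be the corresponding
inverse. For $p\in\ms D^F_m$, consider the box $\ms D_p:=\{p'\in\ms D_m^F:\msf d(p,p')\leq r_{n(p)}\}$.
As $m$ varies, it takes at most two values. Let $\mc G_k^F$ be the event that all such boxes with $n(p)\geq k$
are good. These events increase with $k$, and by Lemma \ref{lem:box}, $\mbf P[\mc G_k^F]\to1$ uniformly in $F$.
If $\mc L_{\ms D_m^F}\phi=g$ and $\ms D_p$ is good, then inverting $\mc L$ on $\ms D_p$ yields, with $n=n(p)$,
\begin{align}
\label{eq:step}
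|\phi(p)|\leq\e^{n^8}\|g\mbf 1_{\ms D_p}\|_2+\e^{-n^{14}}\max_{\msf d(p,p')\leq r_n+1}|\phi(p')|.
\end{align}

Let $\Om_F$ be the event that, for some finite random constant $C$ and all large $m$,
\begin{align}
\label{eq:tame}
|G_m^F(p,p')|\leq C\e^{2n(p')^8},\qquad p,p'\in\ms D_m^F.
\end{align}
By \eqref{eq:step}, almost surely on $\Om_F$ we also have, for a larger random $C$,
\begin{align}
\label{eq:decay}
|G_m^F(p,p')|\leq C\e^{-n(p)^{13}}\qquad\text{if }|p'|\leq|p|\text{ and }\msf d(p,p')>r_{n(p)}.
\end{align}
Thus Proposition \ref{prop:green} will follow once we show that $\mbf P[\Om_\varnothing]=1$.

\begin{lemma}
\label{lem:persist}
For large $k$ and every $F$, we have $\mc G_k^F\cap\{\|G_k^F\|\leq\exp(2^{k/2})\}\subset\Om_F$.
(The second condition is void if $\ms D_k^F$ is empty.)
\end{lemma}
\begin{proof}
Let $m>k$ and $\mc L_{\ms D_m^F}\phi=g$, and put
$\mf n:=\|g\|_2+\max_{n(p)\geq k}\e^{n(p)^8}\|g\mbf 1_{\ms D_p}\|_2$.
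If $|p|>2^k$, then \eqref{eq:step} gives $|\phi(p)|\leq\mf n+\frac12\|\phi\|_\infty$.
If $|p|=2^k+1$, we may iterate \eqref{eq:step} $\lceil2^{2k/3}\rceil$ times without leaving
$\{n(\cdot)\in\{k,k+1\}\}$. This gives $|\phi(p)|\leq2\mf n+\exp(-2^{2k/3})\|\phi\|_\infty$.
Therefore, for $|p|\leq2^k$,
\[|\phi(p)|\leq\|G_k^F\|\Big(\mf n+\e^{Ck}\max_{|p'|=2^k+1}|\phi(p')|\Big)\leq C_k\mf n+\tfrac12\|\phi\|_\infty,\]
where $C_k\geq1$ depends only on $k$. Hence $\|\phi\|_\infty\leq2C_k\mf n$. Taking $g=0$ proves invertibility, and
taking $g$ to be the indicator of $p'$ proves \eqref{eq:tame}.
\end{proof}

\subsection{Step 4. Restoring the Vertices Near the Root}

By Lemma \ref{lem:persist}, $\mbf P[\Om_{\La_k}]\to1$. The next lemma, used $|\La_k|$ times, gives
$\mbf P[\Om_\varnothing]\geq\mbf P[\Om_{\La_k}]$ and so completes the proof of Proposition \ref{prop:green}.

\begin{lemma}
If $x\notin F$, then $\Om_{F\cup\{x\}}\subset\Om_F$ up to a null set.
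\end{lemma}
\begin{proof}
The matrices $G_m^{F\cup\{x\}}$ do not depend on $t:=\om(x)$. Condition on the noise off $x$, and suppose that
they satisfy \eqref{eq:tame} and \eqref{eq:decay}. In this proof, constants may depend on this
noise, but not on $m$ or $t$. Let $\Ga:=\La_m\setminus(F\cup\{x\})$.
Since $\mc L$ is symmetric and anticommutes with transposition, the Schur complement of $\mc L_{\ms D_m^F}$ on
$(\{x\}\times\Ga)\cup(\Ga\times\{x\})$ has the form
\[\begin{pmatrix}t-R&K\\-K&-(t-R)\end{pmatrix},\qquad R^\top=R,\quad K^\top=-K,\]
with $R$ and $K$ real and independent of $t$. It maps $(\phi,\pm\phi)$ to $(\psi,\mp\psi)$, where
$\psi=(t-R\pm K)\phi$. The two matrices $t-R\pm K$ are transposes of each other, so
\begin{align}
\label{eq:schur}
\|G_m^F\|\leq C\big(1+\|G_m^{F\cup\{x\}}\|\big)^2\big(1+\|(t-R+K)^{-1}\|\big).
\end{align}
No entry of $\mc L$ joins $(x,y)$ to $(y',x)$. Hence $|K(y,y')|$ is at most $\mf q^2$ times the sum of
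$|G_m^{F\cup\{x\}}((x',y),(y',x''))|$ over the neighbors $x',x''$ of $x$.
By \eqref{eq:tame}, \eqref{eq:decay}, and antisymmetry, $K(y,y')$ decays faster than any power of $|y|+|y'|$, uniformly in $m$.
Let $\be:=1/(4d)$, and let $s_j$ be the singular values of $K$. The sum of $\be$-th powers of singular
values is subadditive \cite{Mc67}, so
\[\sum_js_j^\be\leq\sum_{y,y'}|K(y,y')|^\be\leq C.\]

Choose $T\geq1$, independent of $m$, with $\sum_js_j\leq T/10$. Let $\pi$ be the Cauchy law with scale $T$, and let
\[f(t):=\det\big(1+K(t-R)^{-1}\big)=\frac{\det(t-R+K)}{\det(t-R)}.\]
For $\zeta\in\mbb C$ one has $\int\log|t-\zeta|\,\mr d\pi(t)\geq\log|\mr iT-\zeta|$, with equality if $\zeta$ is real.
The poles of $f$ are real, so $\int\log|f|\,\mr d\pi\geq\log|f(\mr iT)|\geq-\log2$.
Let $\varrho(t)$ be the distance from $t$ to the spectrum of $R$, and put
\[g(t):=\sum_j\log\big(1+s_j/\varrho(t)\big)\leq C\varrho(t)^{-\be}.\]
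The $j$-th singular value of $1+K(t-R)^{-1}$ is at most $1+s_j/\varrho(t)$. It follows that $|f|\leq\e^g$ and
$\|(t-R+K)^{-1}\|\leq\e^{g(t)}/(\varrho(t)|f(t)|)$. Since $\pi(\varrho\leq s)\leq|\Ga|s$, we conclude that
\[\int\log^+\|(t-R+K)^{-1}\|\,\mr d\pi(t)\leq\log2+C\int\varrho^{-\be}\,\mr d\pi\leq C|\Ga|^\be\leq C2^{m/4}.\]
The law of $t$ is bounded by $C\pi$. By Markov's inequality and \eqref{eq:schur}, the conditional
probability that $\|G_m^F\|\leq\exp(2^{m/2})$ tends to one. Lemma \ref{lem:persist} finishes the proof.
\end{proof}

\section{Trading Matrix Perturbations for Noise}
\label{sec:trade}

\begin{notation}
All functions of $\xi$ (or $\om$) in this notation depend on finitely many coordinates. For a vector- or
matrix-valued function $W$, we let $\sup W$ be the largest supremum of the modulus of an entry. We let $\mr{Lip}\,W$
be the largest Lipschitz constant of an entry with respect to $\|\cdot\|_\infty$. The {\it size} of $W$ is the
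larger of the two. We call $W$ {\it $j$-small} if it is defined for all $\xi$, is real symmetric and supported in
$\La_j^2$, and has size at most $\e^{-j^{11}}$.
\end{notation}

Three standard facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] A function defined on a set of configurations extends to all configurations with the same
$\sup$, $\mr{Lip}$, support, and symmetry type (apply McShane's extension to each entry and truncate).
\item[(F2)] If $W$ is holomorphic, with entries bounded by $b$, on the complex $\|\cdot\|_\infty$-neighborhood of radius
$\varrho\leq1$ of a real set, then it has size at most $Cb/\varrho$ on that set (Cauchy's estimate).
\item[(F3)] If, on some event, $\om'$ is obtained from $\om$ by a bi-Lipschitz map of finitely many coordinates,
then the law of $\om'$ on that event is absolutely continuous with respect to the law of $\om$.
\end{enumerate}

\subsection{Step 1. Absorbing Small Perturbations}

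\begin{proposition}
\label{prop:absorb}
There is a sequence $\tau_n\to0$ such that $\TV(\mc X_{H+S},\mc X_H)\leq\tau_n$ whenever
$S=\sum_{j\geq n}S_j(\xi)$ and each $S_j$ is $j$-small.
\end{proposition}
\begin{proof}
Write $H(\xi)$ to display the noise, and let $\eta_j:=\e^{-j^{10}}$. Note that $\eta_{j+1}\geq\e^{-Cj^9}\eta_j$.
For $j\geq n$, we construct three functions of $\xi$: a symmetric $W_j$ supported in $\msf B(0,2^j+1)^2$, and a
diagonal $u_j$ and an antisymmetric $\Psi_j$ supported in $\La_{j+1}^2$. They will satisfy
\begin{gather}
\label{eq:ind1}
\sup W_j\leq\eta_j^2,\qquad\mr{Lip}\,W_j\leq\eta_j,\\
\label{eq:ind2}
\sup u_j,\ \sup\Psi_j\leq\e^{Cj^9}\eta_j^2,\qquad\mr{Lip}\,u_j,\ \mr{Lip}\,\Psi_j\leq\e^{Cj^9}\eta_j.
\end{gather}
At stage $j$ all supports have $\e^{O(j)}$ vertices, so entrywise and operator norms differ by at most such a factor. Set
\[\xi_j:=\xi+u_n+\cdots+u_{j-1},\qquad O_j:=\e^{\Psi_{j-1}}\cdots\e^{\Psi_n}.\]
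By \eqref{eq:ind2}, both are $2$-Lipschitz functions of $\xi$, the latter in operator norm.

Start with $W_n:=S_n$, and suppose that $W_j$ has been built. Let $\mc U_j$ be the set of $\xi$ such that
$|\xi_j|\leq3j$ on $\La_{j+2}$ and such that, for the noise $\xi_j$, we have $\|G_{j+1}\|\leq2\e^{(j+1)^9}$ and the
entries of $G_{j+1}$ in \eqref{eq:boundary} are at most $\eta_{j+1}$ in modulus. By the resolvent identity,
$\mr{Lip}\,G_{j+1}\leq\e^{Cj^9}$ on $\mc U_j$.
On this set, let $\Psi_j$ be $G_{j+1}$ applied to the off-diagonal part of $W_j$. Then $\Psi_j$ is antisymmetric, and
\[W_j-[H(\xi_j),\Psi_j]=u_j+R_j,\]
where $u_j$ is diagonal and $R_j$ is supported on the pairs with $|p|=2^{j+1}+1$. The bounds \eqref{eq:ind2} follow from
\eqref{eq:ind1}. The entries of $R_j$ are bounded linear combinations of the $\Psi_j(p)$ with $|p|=2^{j+1}$, and
these involve only the entries of $G_{j+1}$ in \eqref{eq:boundary}. Hence
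\begin{align}
\label{eq:rest}
\sup R_j\leq\e^{Cj^9}\eta_j^3,\qquad\mr{Lip}\,R_j\leq\e^{Cj^9}\eta_j^2.
\end{align}
The symmetric matrix
\[W_j':=\e^{\Psi_j}\big(H(\xi_j)+W_j\big)\e^{-\Psi_j}-H(\xi_j)-u_j\]
is supported in $\msf B(0,2^{j+1}+1)^2$. It equals $R_j$ plus terms that are at least quadratic in $(\Psi_j,W_j)$, so it
also satisfies \eqref{eq:rest}. Extend $\Psi_j$, $u_j$, and $W_j'$ from $\mc U_j$ by (F1), and put
$W_{j+1}:=W_j'+O_{j+1}S_{j+1}O_{j+1}^\top$. Then \eqref{eq:ind1} holds for $j+1$, which closes the induction. By construction,
\begin{align}
\label{eq:conj}
O_J\big(H(\xi)+S_n+\cdots+S_J\big)O_J^\top=H(\xi_J)+W_J\qquad\text{on }\mc U_n\cap\cdots\cap\mc U_{J-1}.
\end{align}

Next, let $u:=\xi_J-\xi$. By \eqref{eq:ind2}, the sizes of the coordinates of $u$ sum to at most $\eta_n^{1/2}$.
So $\xi\mapsto\xi_J$ is a bi-Lipschitz bijection in finitely many coordinates, and the derivative $u'$ has
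trace norm at most $\eta_n^{1/2}$ almost everywhere. The change of variables formula reads
\[\mbf E[\Phi(\xi)]=\mbf E[\Phi(\xi_J)\,\mc J],\qquad\mc J:=\det(1+u')\,\e^{-\langle\xi,u\rangle-\|u\|_2^2/2}.\]
Thus $\TV(\xi_J,\xi)\leq\mbf E|\mc J-1|\leq C\eta_n^{1/2}$, uniformly in $J$.

Let $\varepsilon_n$ be the probability that the conclusion of Proposition \ref{prop:green} fails for some $m>n$, so that
$\varepsilon_n\to0$. If the noise $\xi_J$ satisfies this conclusion for all $m>n$, then $\xi\in\mc U_j$ for all
$n\leq j<J$. This follows from $\|\xi_j-\xi_J\|_\infty\leq\e^{Cj^9}\eta_j^2$ and the resolvent identity.
So \eqref{eq:conj} holds with probability at least $1-\varepsilon_n-C\eta_n^{1/2}$. In that case, the ordered eigenvalues of
$H+S$ and $H(\xi_J)$ differ by at most $\|W_J\|+\sum_{j>J}\|S_j\|$, which tends to zero uniformly as $J\to\infty$.

Consequently, if $\Phi$ is a uniformly continuous function of finitely many ordered eigenvalues with values in $[0,1]$,
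then its expectations for $H+S$ and for $H$ differ by at most $\tau_n:=\varepsilon_n+C\eta_n^{1/2}$.
Such functions determine the total variation distance.
\end{proof}

\subsection{Step 2. Erasing and Restoring Edges}

Let $\Sigma$ be a finite set of edges, and let $Q$ be the set of vertices within distance $r=r_n$ of their endpoints.
Suppose that $Q\subset\La_{n+1}$. Let $A'$ be $A$ with the entries on $\Sigma$ set to zero. Let $\mc O\subset\mbb R^Q$
be the set of potentials such that, for all $x,y\in Q$ with $0<\msf d(x,y)\leq r$,
\[|\om(x)-\om(y)|>\ga\qquad\text{and}\qquad A(x,y)\leq2\ga^6\big(1+|\om(x)-\om(y)|\big).\]

\begin{lemma}
\label{lem:cut}
Let $(A_0,A_1)$ be $(A,A')$ or $(A',A)$. There are functions $u$, $O$, $W$ of $\om|_Q\in\mc O$ such that
\[O^\top(\om+u-A_1)O=\om-A_0+W,\]
with the following properties.
\begin{enumerate}
\item $u$ is diagonal and supported in $Q$, with $\sup u\leq C\ga^2$ and $\mr{Lip}\,u\leq C\ga$.
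In particular, $\om\mapsto\om+u$ is bi-Lipschitz.
\item $O$ is orthogonal, equals the identity off $Q$, and has size at most $C/\ga$.
\item $W$ is symmetric, is supported within distance one of $Q$, and has size at most $\e^{-n^{19}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ms D:=\{(x,y)\in Q^2:0<\msf d(x,y)\leq r\}$. For $s\in[0,1]$, put $H_s:=\om_s-A_0-s(A_1-A_0)$, and let $G_{\ms D,s}$
be the inverse on $\ms D$ of the operator $\mc L$ built from $H_s$. Consider the differential equations
\[\dot\om_s=-\mr{diag}\,[H_s,\Psi_s],\qquad\dot O_s=\Psi_sO_s,\qquad\text{where }\Psi_s:=G_{\ms D,s}(A_1-A_0),\]
with $\om_0=\om$ and $O_0=1$. We allow $\om|_Q$ to be complex and within $\ga/10$ of a point of $\mc O$.
As long as $\om_s$ is within $\ga/5$ of that point, Lemma \ref{lem:neumann} applies.
Since $|(A_1-A_0)(p')|\leq C\ga^3w(p')$, it gives
\begin{align}
\label{eq:Psi}
|\Psi_s(p)|\leq C\ga^2\sum_{p':\,(A_1-A_0)(p')\neq0}\ga^{\msf d(p,p')}\leq C\ga^2.
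\end{align}
The diagonal of $[H_s,\Psi_s]$ involves only the hopping part of $H_s$, so $\|\dot\om_s\|_\infty\leq C\ga^2$.
The solution therefore exists on $[0,1]$ and is holomorphic in $\om$. Moreover, $\Psi_s$ is antisymmetric and
$\|\Psi_s\|\leq Cr^d\ga^2$, so $O_s^\top O_s=1$ and $\|O_s\|\leq2$.

We have $\frac{\mr d}{\mr ds}O_s^\top H_sO_s=O_s^\top R_sO_s$ with $R_s:=\dot H_s+[H_s,\Psi_s]$.
By construction, $R_s$ vanishes on the diagonal and on $\ms D$. Its other entries are bounded linear combinations of
values $\Psi_s(x,y)$ for which either $\msf d(x,y)=r$, or one of $x,y$ is at distance $r$ from the endpoints of $\Sigma$.
Such pairs are at distance at least $(r-1)/2$ from the support of $A_1-A_0$, so \eqref{eq:Psi} gives $\|R_s\|\leq\e^{-r}$.
Take $u:=\om_1-\om$, $O:=O_1$, and $W:=\int_0^1O_s^\top R_sO_s\,\mr ds$, and apply (F2).
\end{proof}

\section{Proof of Theorems \ref{thm:decoupling} and \ref{thm:tolerance}}
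\label{sec:tolerance}

Let $\mu_F$ be the law of $\mc X_{H_F}$, and let $\mu:=\mu_\varnothing$. For $\la\in\mbb R$, let $\mu_F^\la\leq\mu_F$ be the
law of $\mc X_{H_F}$ on the event that the block of $H$ on $\ms V\setminus F$ has its spectrum in $(\la,\infty)$.

\subsection{Step 1. Detaching a Large Set}

\begin{lemma}
\label{lem:detach}
Let $F$ be finite and $\la\in\mbb R$. If $\mu_\La^\la(\mc N)=0$ for all finite $\La\supset F$, then $\mu(\mc N)=0$.
\end{lemma}
\begin{proof}
Take $n$ with $F\subset\La_{n-2}$. Mark $x\in\La_n$ if $|\om(x)-\om(y)|\leq\ga$ for some $y$ with $0<\msf d(x,y)\leq r$.
Let $\ms C$ consist of $\La_{n-2}$ and of all marked vertices that can be reached from it through marked vertices by steps of
length at most $10r$. If $\ms C\not\subset\La_{n-1}$, then there is such a chain of $n^2$ distinct marked vertices.
These are resonant in a ball of radius $11rn^2$ centered in $\La_n$. By Lemma \ref{lem:count}, this has probability at
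most $\e^{Cn-n^2}$.

Let $\mc E_n$ be the event that $\mc T_n$ occurs, that $\ms C\subset\La_{n-1}$, and that no $|\om(x)-\om(y)|$ with distinct
$x,y\in\La_{n+1}$ is within $\e^{-n^2}$ of $\ga$. Then $\mbf P[\mc E_n]\to1$.
On $\mc E_n$, let $\La:=\{v:\msf d(v,\ms C)\leq5r\}$, and let $\Sigma$ be the set of edges that leave $\La$.
The vertices of the associated set $Q$ are at distance between $4r$ and $6r+1$ from $\ms C$, so none of them is marked.
Together with \eqref{eq:W}, this shows that $\om|_Q\in\mc O$. By Lemma \ref{lem:cut}, $H+W$ is unitarily equivalent to
$\om'-A'$, where $\om':=\om+u$.

Two configurations in $\mc E_n$ that produce different sets $\La$ are at distance at least $\e^{-n^2}$.
Hence $W$ has size at most $2\e^{n^2-n^{19}}$ on $\mc E_n$, and it extends to an $n$-small function.
By Proposition \ref{prop:absorb},
\begin{align}
\label{eq:detach}
\mu(\mc N)\leq\tau_n+\mbf P[\mc E_n^c]+\mbf P\big[\mc E_n\cap\{\mc X_{\om'-A'}\in\mc N\}\big].
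\end{align}

Fix a possible value of $\La$. Then $\om-A'$ is the direct sum of two independent blocks, on $\La$ and on $\ms V\setminus\La$.
The eigenvalues of the finite block have a joint density. Indeed, the traces of its first $|\La|$ powers are
polynomials in $\om|_\La$, and their Jacobian is not identically zero, because its top-degree part is a nonzero multiple of the
Vandermonde determinant. Since $\mu^\la_\La(\mc N)=0$, there is thus zero probability that $\mc X_{\om-A'}\in\mc N$ and that the
infinite block has its spectrum in $(\la,\infty)$. By (F3), the same holds with $\om'$ in place of $\om$.
Finally, with probability tending to one, $\om'>\la+\|A\|$ off $\La_{n-2}$, in which case the condition on the infinite block is met.
So the right-hand side of \eqref{eq:detach} tends to zero.
\end{proof}

\subsection{Step 2. Reattaching One Vertex}

\begin{lemma}
\label{lem:attach}
For every $x\in\ms V$, $\mu_{\{x\}}\ll\mu$.
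\end{lemma}
\begin{proof}
Fix a large $k$ with $x\in\La_{k-2}$, and let $n$ be much larger than $k$. Choose $z$ with $|z|=2^{n-1}$, let $\Sigma$ be the
set of edges at $z$, and let $Q=\msf B(z,r+1)$. Let $\mc E_n$ be the event that $\mc T_n$ occurs and the values of $\om$ on $Q$ are
pairwise more than $2\ga$ apart. Since $|Q|^2\ga\to0$, we have $\mbf P[\mc E_n]\to1$. We work on $\mc E_n$.

Starting from $H_{\{x\}}$, we perform three operations.
First, erase $\Sigma$ by Lemma \ref{lem:cut}.
Second, exchange the potentials at $x$ and $z$. Both vertices are now isolated, so this is a conjugation by a transposition.
Third, restore $\Sigma$ by Lemma \ref{lem:cut}. This is allowed because the potential at $z$ is now $O(n)$, while on the rest
of $Q$ it is at least $c2^{\al n}$ and has changed by at most $C\ga^2$. Altogether,
\begin{align}
\label{eq:swap}
\tilde O^\top(\tilde\om-A_{\{x\}})\tilde O=H_{\{x\}}+\tilde W.
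\end{align}
Here $\om\mapsto\tilde\om$ is bi-Lipschitz, $\tilde O$ is orthogonal of size at most $n^C$, and $\tilde W$ is supported in
$\La_n^2$ and has size at most $\e^{-n^{18}}$. Off $Q\cup\{x\}$ we have $\tilde\om=\om$ and $\tilde O=1$. Moreover,
$L:=\tilde\om(x)\geq c2^{\al n}$.

We now restore the edges at $x$. Let $H^\circ$ be the block of $H$ on $\msf B(x,r)\setminus\{x\}$, and let
\[\phi:=(H^\circ-L)^{-1}A\mbf 1_x,\qquad\psi:=\mbf 1_x+\phi.\]
The diagonal of $H^\circ$ is at most $n^C\leq L/2$ in modulus, so $|\phi(y)|\leq(C/L)^{\msf d(x,y)}$.
Define $\om'(x):=L+\langle A\mbf 1_x,\phi\rangle$ and $\om':=\tilde\om$ elsewhere, and put $H':=\om'-A$.
Then $(H'-L)\psi$ vanishes except at distance $r+1$ from $x$, where it is at most $C(C/L)^r$.

Let $\chi:=\mbf 1_x+\psi/\|\psi\|_2$. The reflection $P:=1-2\chi\chi^\top/\|\chi\|_2^2$ sends $\mbf 1_x$ to $-\psi/\|\psi\|_2$. Write
\[PH'P=\tilde\om-A_{\{x\}}+S+W',\]
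where $W'$ is supported on the row and column of $x$, and $S$ vanishes there. Both are supported in $\msf B(x,r+1)^2$.
The column of $W'$ at $x$ is $-P(H'-L)\psi/\|\psi\|_2$. For $y\neq x$, we have $|\chi(y)|\leq(C/L)^{\msf d(x,y)}$ and
$|H'\chi(y)|\leq CL(C/L)^{\msf d(x,y)}$, and also $|\langle\chi,H'\chi\rangle|\leq CL$. Expanding $PH'P-H'$ gives
\[|S(y,y')|\leq CL\,(C/L)^{\msf d(x,y)+\msf d(x,y')},\qquad y,y'\neq x.\]
These formulas are holomorphic, and the bounds persist, when $L$ and the diagonal of $H^\circ$ move in complex unit discs
(with inner products extended bilinearly). By (F2), $W'$ has size at most $\e^{-n^{19}}$, and $S(y,y')$ has size at most
$2^{-\al n(\msf d(x,y)+\msf d(x,y'))/3}$. Likewise, $\om'(x)-L$ has size $o(1)$, so $\om\mapsto\om'$ is bi-Lipschitz.

The support of $S$ avoids $Q\cup\{x\}$. Therefore \eqref{eq:swap} yields
\[\tilde O^\top PH'P\tilde O=H_{\{x\}}+S+\big(\tilde W+\tilde O^\top W'\tilde O\big).\]
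The last term extends to an $n$-small function. Split $S$ into its entries in $\La_k^2$ and those in
$\La_j^2\setminus\La_{j-1}^2$ for $j>k$. On the latter set, $\msf d(x,y)+\msf d(x,y')\geq2^{j-2}$. So, for large $n$, the pieces extend to
$j$-small functions, $j\geq k$. Apply Proposition \ref{prop:absorb} to the operator $H_{\{x\}}$, and (F3) to $\om'$.
If $\mu(\mc N)=0$, we get $\mu_{\{x\}}(\mc N)\leq\tau_k+\mbf P[\mc E_n^c]$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Step 3. Conclusion of Proof}

Lemma \ref{lem:attach} applies to each operator $H_F$ with $F$ finite. Using it repeatedly, we get $\mu_\La\ll\mu_F\ll\mu$ for all
finite $\La\supset F$. If $\mu_F(\mc N)=0$, then $\mu_\La^\la(\mc N)=0$ for all such $\La$, and Lemma \ref{lem:detach} gives $\mu(\mc N)=0$.
This proves Theorem \ref{thm:decoupling}.

Now let $B\subset(-\infty,\la]$. The two lemmas show that $\mu$ is equivalent to $\sum_\La c_\La\mu_\La^\la$, where the sum is over
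finite sets and the weights $c_\La>0$ are summable. Under $\mu_\La^\la$, the configuration consists of $|\La|$ independent Gaussian
points and an independent configuration with no point in $B$. Restrict to $\{\mc X(B)=M\}$, and decompose according to which
Gaussian points fall in $B$. Each resulting measure is the product of a measure on outside configurations and a measure equivalent to Lebesgue
measure on $B^M$. A countable sum of such products is equivalent to a single such product.
So, on $\{\mc X_H(B)=M\}$, the joint law of the outside configuration and the randomly ordered inside points is equivalent to the product
of its first marginal with Lebesgue measure on $B^M$. Disintegration gives Theorem \ref{thm:tolerance}.

\section{Proof of Theorem \ref{thm:poisson}}
\label{sec:poisson}

The main task is to prove that, for every $0<\theta'<\theta$,
\begin{align}
\label{eq:shift}
\lim_{\la\to\infty}\ \max_{j\in\mbb Z,\ |j|\leq\la^{\theta'/2}}
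\TV\Big(\big(N(\la)+j,\mc X_H^{>\la}\big),\big(N(\la),\mc X_H^{>\la}\big)\Big)=0.
\end{align}

\subsection{Step 1. Detaching a Sparse Set}

Let $\ms W_k$ be the set in \eqref{eq:dense}, and let $n(z):=\lceil\log_2|z|\rceil$, so that $n(z)\asymp\log k$ on $\ms W_k$.
There is a deterministic set $\ms K$ such that the balls $\msf B(z,2r_{n(z)})$, $z\in\ms K$, are disjoint and
$|\ms K\cap\ms W_k|\geq k^{1+\theta-o(1)}$. To find one, give the vertices $z\neq0$ i.i.d. uniform labels, and keep $z$ if its label is the
largest among the vertices whose ball meets that of $z$. A vertex of $\ms W_k$ is kept with probability at least $(\log k)^{-C}$, and this
event is independent of the same event for all but $(\log k)^C$ other vertices. By Chebyshev's inequality and the Borel--Cantelli lemma, almost every
outcome has the required property.

Fix a large $n$, and discard from $\ms K$ the finitely many $z$ with $n(z)<n$. For $z\in\ms K$, let $Q_z:=\msf B(z,r_{n(z)}+1)$.
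Let $\mc E_z$ be the event that, on $Q_z$, we have $|\xi|\leq2n(z)$ and the values of $\om$ are pairwise more than $\ga_{n(z)}$ apart.
Let $\ms K'$ be the set of $z\in\ms K$ for which $\mc E_z$ occurs. For each $z\in\ms K'$, erase the edges at $z$ by Lemma \ref{lem:cut} at scale $n(z)$,
and call the resulting functions $u_z$, $O_z$, $W_z$. These operations have disjoint supports. Hence $\prod_zO_z$ conjugates
\[H':=\om'-A_{\ms K'},\qquad\om':=\om+\sum_{z\in\ms K'}u_z,\]
into $H+\sum_{z\in\ms K'}W_z$. (The identity holds on finitely supported vectors, which form a core for both operators.)

Consider the sum of the $W_z$ with $n(z)=j$. Exclude the event that one of the inequalities defining the corresponding $\mc E_z$ is within
$\e^{-j^2}$ of equality. This event has probability at most $\e^{Cj-j^2}$. Off it, as in Lemma \ref{lem:detach}, the sum agrees with a
$(j+1)$-small function. By Proposition \ref{prop:absorb},
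\[\TV(\mc X_{H'},\mc X_H)\leq\tau_{n+1}+\sum_{j\geq n}\e^{Cj-j^2},\]
which tends to zero as $n\to\infty$. It is therefore enough to prove \eqref{eq:shift} for $\mc X_{H'}$, with $n$ fixed and large.

\subsection{Step 2. Extracting Independent Eigenvalues}

Let $I_k:=[kh,kh+(\log k)^{-60d}]$, and let $\sigma_k$ be the average of the uniform laws on $I_k$ and $I_{k+1}$.
Let $z\in\ms K\cap\ms W_k$ and $\ga=\ga_{n(z)}$, so that $|I_k|\leq\ga$. Let $\mc D_z$ be the set of potentials on $Q_z\setminus\{z\}$ whose
noise is at most $n(z)$ in modulus, and whose values are at least $3\ga$ away from each other, from $kh$, and from $(k+1)h$.
Its probability is at least $1/2$.

The $\ga/3$-neighborhood of $\mc D_z\times(I_k\cup I_{k+1})$ is contained in $\mc E_z$. By Lemma \ref{lem:cut} (1) and the contraction
principle, this product set lies in the image of $\mc E_z$ under $\om\mapsto\om+u_z$. This map has Jacobian $1+O(|Q_z|\ga)$, and it changes the
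Gaussian density by a factor $1+O(|Q_z|n(z)\ga^2)$. The density of $\om(z)$ is bounded below on $I_k\cup I_{k+1}$.
So the law of $\om'|_{Q_z}$ on $\mc E_z$ dominates $c|I_{k+1}|$ times the product of $\sigma_k$ with the Gaussian law restricted to $\mc D_z$.

The law of $(\mbf 1_{\mc E_z},\om'|_{Q_z})$ is thus a mixture with a component of weight at least $(\log k)^{-C}$ in which
$z\in\ms K'$ and $\om'(z)$ has law $\sigma_k$, independently of the rest of $Q_z$. The blocks are independent, so we may sample these mixtures
independently. Call $z$ {\it free} if that component is chosen.

Let $\ms F$ be generated by $\ms K'$, the set of free vertices, and the values of $\om'$ at all other vertices. Free vertices are isolated in $H'$.
Hence, given $\ms F$, the process $\mc X_{H'}$ is a fixed configuration plus independent points, $m_k$ of which have law $\sigma_k$.
Here $m_k$ is the number of free vertices in $\ms W_k$. By Chebyshev's inequality and the Borel--Cantelli lemma, $m_k\geq k^{1+\theta-o(1)}$ almost surely.

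\subsection{Step 3. Shifting the Counts}

Let $k_0$ be the largest index with $I_{k_0}\subset(-\infty,\la]$. Condition on $\ms F$ and on the free points that come from $\ms W_k$ with $k<k_0$.
For $k\geq k_0$, let $b_k$ be the number of free points from $\ms W_k$ that fall in $I_{k+1}$. The $b_k$ are independent $\mr{Binomial}(m_k,1/2)$ variables.
The numbers of remaining free points in the intervals are
\[m_{k_0}-b_{k_0}\quad\text{in }I_{k_0},\qquad b_{k-1}+m_k-b_k\quad\text{in }I_k,\ k>k_0.\]
Given these numbers, the points are independent and uniform in their intervals. Subtracting $j$ from every $b_k$ adds $j$ to the first number
and preserves the others. The first number affects the pair in \eqref{eq:shift} only as a summand of the count below $\la$.
So the conditional total variation distance in \eqref{eq:shift} is at most $\TV\big((b_k-j)_{k\geq k_0},(b_k)_{k\geq k_0}\big)$.

If $p_i$ and $q_i$ are the $\mr{Binomial}(m,1/2)$ and $\mr{Binomial}(m+1,1/2)$ weights, then
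\[\sum_i\big(\sqrt{p_i}-\sqrt{p_{i-1}}\big)^2\leq\sum_i\frac{(p_i-p_{i-1})^2}{p_i+p_{i-1}}
=2\sum_iq_i\Big(\frac{m+1-2i}{m+1}\Big)^2=\frac2{m+1}.\]
The squared Hellinger distance is subadditive over independent coordinates, and the Hellinger distance dominates total variation.
With the triangle inequality in $j$, this gives, almost surely,
\[\TV\big((b_k-j)_{k\geq k_0},(b_k)_{k\geq k_0}\big)\leq|j|\Big(\sum_{k\geq k_0}\frac2{m_k+1}\Big)^{1/2}\leq|j|\,\la^{-\theta/2+o(1)}.\]
Bounded convergence now proves \eqref{eq:shift}.

\subsection{Step 4. Conclusion of Proof}

Let $Y:=N(\la)-\mbf E[N(\la)\,|\,\mc X_H^{>\la}]$ and $j:=\lfloor\la^{\theta'/2}\rfloor$. The events $\{|Y|<j/2\}$ and $\{|Y+j|<j/2\}$ are disjoint, and
by \eqref{eq:shift} their probabilities differ by $o(1)$. Hence $\mf v(\la)=\mbf E[Y^2]\geq j^2/10$ for large $\la$. This proves (2).

For (1), let $\mc P$ be an independent Poisson process on $B$, and let $\mc X^*:=\mc X_H|_{B^c}+\mc P$. We must show that the laws of $\mc X_H$ and
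$\mc X^*$ are equivalent. Theorem \ref{thm:tolerance} shows that the first is absolutely continuous with respect to the second.

Conversely, let $\mu(\mc N)=0$ and $\la>\sup B$. Let $\mc N_\la$ be the set of pairs $(M,\mc Y)$, with $M\geq0$ and $\mc Y$ a configuration in $(\la,\infty)$, such that
\[\Big\{t\in(-\infty,\la]^M:\mc Y+\sum_{i=1}^M\de_{t_i}\in\mc N\Big\}\]
has positive Lebesgue measure (for $M=0$, this means $\mc Y\in\mc N$). By Theorem \ref{thm:tolerance} for the set $(-\infty,\la]$, we have
$(N(\la),\mc X_H^{>\la})\notin\mc N_\la$ almost surely.

The process $\mc X^*$ has $N(\la)+J$ points in $(-\infty,\la]$, where $J:=\mc P(B)-\mc X_H(B)$ does not depend on $\la$. These points are obtained from
those of $\mc X_H$ by deleting some and adding independent uniform ones. So they still have a joint density, given their number and $\mc X_H^{>\la}$. For every $K\in\mbb N$, it follows that
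\[\mbf P[\mc X^*\in\mc N]\leq\mbf P[|J|>K]+\sum_{|j|\leq K}\mbf P\big[(N(\la)+j,\mc X_H^{>\la})\in\mc N_\la\big].\]
By \eqref{eq:shift}, the sum vanishes as $\la\to\infty$. Letting $K\to\infty$ gives $\mbf P[\mc X^*\in\mc N]=0$, which proves (1).

\section{Proof of Theorem \ref{thm:phase}}
\label{sec:phase}

If $\de>1$, then both potentials satisfy $|V(u)-V(v)|\geq c|v|^{\de-1}$ on every edge. So Assumption \ref{as:potential} holds in all cases
of the theorem.

\subsection{Step 1. The Rigid Cases and the Upper Bound}

Let $V(v)=|v|^\de$ with $\de>1$. We use the gaps between the values of $V$, as is done for independent points in \cite{DG25}.
Put $\la_k:=(k+\frac12)^\de$. Almost surely $|\xi(v)|=O(\log|v|)$. So, for large $k$, we have $\om<\la_k-\|A\|$ on $\msf B(0,k)$ and $\om>\la_k+\|A\|$ off it.
By the min-max principle, $N(\la_k)=|\msf B(0,k)|$. This gives rigidity, with the explicit formula
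\[\mc X_H(B)=\lim_{k\to\infty}\Big(|\msf B(0,k)|-\mc X_H\big((-\infty,\la_k]\setminus B\big)\Big).\]

Next, for both potentials and $\la\geq1$, the min-max principle gives
\[\mbf E[N(\la)]\leq\sum_v\mbf P\big[\om(v)\leq\la+\|A\|\big]\leq C\la^{d/\de}.\]
It also bounds $N(\la)$ by a sum of independent indicators, so $N(\la)$ is square integrable.
Let $g$ be smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Since $\partial_{\xi(v)}\mr{Tr}[g(H)]=g'(H)(v,v)$, the Gaussian Poincar\'e inequality yields
\[\mbf{Var}\big[\mr{Tr}[g(H)]\big]\leq\mbf E\Big[\sum_vg'(H)(v,v)^2\Big]\leq\mbf E\big[\mr{Tr}[g'(H)^2]\big].\]
If $g=1$ on $(-\infty,\la]$ and $B\subset(-\infty,\la]$, then $\mr{Tr}[g(H)]-\mc X_H(B)$ is a function of $\mc X_H|_{B^c}$. So, as in \cite{GP17}, this variance bounds the mean
conditional variance of $\mc X_H(B)$.

Fix a smooth $f$ with $f=1$ on $(-\infty,1]$ and $f=0$ on $[2,\infty)$. The choice $g=f(\cdot/\la)$ gives $\mf v(\la)\leq C\la^{d/\de-2}$.
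If $\de\geq d/2$, take instead $g=K^{-1}\sum_{i=1}^Kf(\cdot/(2^i\la))$. The derivatives of the summands are nonzero on disjoint sets, so the variance is at most $C/K$.
Letting $K\to\infty$ proves rigidity.

\subsection{Step 2. The Non-Rigid Cases}

In the remaining cases $\de<d/2$. We claim that at least $ck^{d/\de-1}$ vertices satisfy $k\leq V(v)<k+1$ when $k$ is large. Given this,
Theorem \ref{thm:poisson} applies with $h=1$ and every $0<\theta<d/\de-2$, which completes the proof.

If $V(v)=|v|^\de$ with $\de\leq1$, then $[k^{1/\de},(k+1)^{1/\de})$ contains at least $ck^{1/\de-1}$ integers. Each is the radius of a sphere with at least
$ck^{(d-1)/\de}$ vertices, and the claim follows.

For the second potential, let $\ell(v):=\sum_i2^{(i-1)/d}v_i$. If $v\in\mbb Z^d\setminus\{0\}$, then $\ell(v)$ is a nonzero algebraic integer in $\mbb Q(2^{1/d})$
whose conjugates are $O(|v|)$. Taking its norm gives $|\ell(v)|\geq c_0|v|^{1-d}$ for some $c_0>0$. For $s\geq1$, the symmetric convex body
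\[\ms C_s:=\big\{v\in\mbb R^d:\|v\|_1\leq s,\ |\ell(v)|\leq c_0s^{1-d}/2\big\}\]
therefore contains no nonzero lattice point, and its volume is bounded below uniformly in $s$. By Minkowski's second theorem, its successive minima are bounded above.
So there is a constant $C_0$ such that every translate of $C_0\ms C_s$ contains a lattice point.

Let $R:=k^{1/\de}$. The slab $\{k^{1/\de}\leq\ell<(k+1)^{1/\de}\}$ has thickness of order $R^{1-\de}$. Take $s:=C_1R^{(\de-1)/(d-1)}$ with $C_1$ large, and note that $s=o(R)$.
The part of the slab in the positive orthant then contains at least $c(R/s)^{d-1}\geq cR^{d-\de}=ck^{d/\de-1}$ disjoint translates of $C_0\ms C_s$.
Since $V=\ell^\de$ on that orthant, the claim is proved.

\end{document}
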